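# Linear mixing for kinetically constrained models without orientation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chleboun proved that oriented kinetically constrained models with a positive spectral gap mix in linear time. We remove the orientation hypothesis entirely in the plane and weaken it in every dimension. In particular, the planar FA-2f model has linear-time pre-cutoff at every density. We obtain the same conclusion for all non-cooperative models in all dimensions. We also show that FA-1f on $\mathbb Z^d$ converges to equilibrium, at every density, from every configuration containing a vacancy.

## 1. Introduction

An *update family* $\mathcal U$ is a finite non-empty collection of finite non-empty subsets of $\mathbb Z^d\setminus\{0\}$. Put $\mathcal N=\bigcup_{U\in\mathcal U}U$. Fix $q\in(0,1)$ and $p=1-q$. Let $\pi$ be the product measure under which each spin is $0$ (vacant) with probability $q$ and $1$ otherwise.

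The kinetically constrained model (KCM) on a finite set $\Lambda\subset\mathbb Z^d$ has generator
$$\mathcal L=\sum_{x\in\Lambda}c_x(\pi_x-1).$$
Here $\pi_x$ averages the spin at $x$, and $c_x$ indicates that $x+U$ is entirely vacant for some $U\in\mathcal U$. Spins outside $\Lambda$ are fixed to $0$. A flip at $x$ is *legal* if $c_x=1$.

On $\Lambda_n=\{1,\dots,n\}^d$, let $t^{(n)}_{\rm mix}(\varepsilon)$ be the worst-case total variation mixing time, and let $\lambda^{(n)}=\inf_g\,-\pi(g\mathcal Lg)/\mathrm{Var}_\pi(g)$. Consider two properties.

- **(Gap)** $\lambda:=\inf_n\lambda^{(n)}>0$.
- **(Lin)** There is $C=C(\mathcal U,q)$ such that $n/C\le t^{(n)}_{\rm mix}(\varepsilon)\le Cn$ for every $\varepsilon\in(0,1)$ and all $n\ge n_0(\varepsilon)$.

(Gap) holds for all $q$ above a threshold $\tilde q_c$. This threshold is $0$ for supercritical and critical families. These include FA-$j$f for $j\le d$, whose constraint asks for $j$ vacant nearest neighbours. The threshold is conjectured to equal the ergodicity threshold $q_c$ in general, and this is known for oriented families. See [HfT, Section 3] for these facts. Property (Lin) is conjectured for all families throughout the ergodic regime [HT, Conjecture 7.30].

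### Previous results

A family is *oriented* if $\mathcal N$ lies in an open half-space.

- Chleboun [C] proved that (Gap) implies (Lin) for oriented families. This improved the $O(n\log n)$ bound of [CM] and extended the East model result of [CFM].
- Lin and Smith [LS] then proved cutoff for one oriented family, the North-East model.
- For general families, (Lin) is known for $q$ close to $1$, by Hartarsky and F. Toninelli [HfT]. Even for FA-1f in $d\ge2$, linear mixing for all $q$ is posed as a conjecture in [MST, Section 1.1].
- Convergence of FA-1f to equilibrium in infinite volume is known for large $q$ and suitable initial laws [BCMRT, MV, HfT]. The general statement is [MST, Conjecture 1], which is still listed as open in [GM].

### New results

Let $\mathcal C$ be the convex cone generated by $\mathcal N$, and let $E=\mathcal C\cap(-\mathcal C)$ be the largest subspace it contains. The family is oriented exactly when $\dim E=0$.

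**Theorem 1.** *In any dimension, if $\dim E\le2$, then (Gap) implies (Lin). In particular, (Gap) implies (Lin) for every update family on $\mathbb Z^2$.*

This contains the theorem of [C] and proves the planar conjecture for all $q>\tilde q_c$. For example, the planar FA-2f and Duarte models satisfy (Lin) for every $q\in(0,1)$.

Call $\mathcal U$ *non-cooperative* if there are a finite non-empty $X\subset\mathbb Z^d$ and $w\in\mathbb Z^d\setminus\{0\}$ such that, when only $X$ is vacant, legal flips can empty $X+w$. FA-1f is non-cooperative in every dimension.

**Theorem 2.** *Every non-cooperative family satisfies (Lin), for all $d\ge1$ and all $q\in(0,1)$.*

**Theorem 3.** *For all $d\ge1$ and $q\in(0,1)$, FA-1f on $\mathbb Z^d$ converges in law to $\pi$ from every configuration with at least one vacancy.*

We do not prove cutoff, and we do not treat cooperative families with $\dim E\ge3$.

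### Method

Without orientation, a region that has reached equilibrium can be disturbed by its surroundings. Following Holley and Stroock [HS], we track the entropy of marginals, and we use exponential weights in the spirit of Davies [D]. Taking marginals on *random* sets gives a closed inequality, which shows that disturbances spread at most diffusively (Section 3).

Theorem 2 follows quickly. Theorem 1 is a borderline case, because the spectral gap alone makes equilibrium advance only diffusively. We gain a power by conditioning on the position of the front and averaging over length scales (Section 6). An induction on scales then gives linear speed (Section 7).

### Conventions

Constants $c,C>0$ depend only on $\mathcal U$ and $q$, never on $\Lambda$, and may change from line to line. We write $B(x,r)$ for a closed Euclidean ball, $A^{+r}$ for the closed $r$-neighbourhood of $A$, and $r_0=\max_{y\in\mathcal N}|y|$. Sets of sites are intersected with $\Lambda$ where necessary.

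Let $\pi_A$ average the spins in $A$, let $\delta_x=1-\pi_x$, and let $\|\cdot\|$ be the norm of $L^2(\pi)$. Put
$$\mathcal V_A(g)=\|g-\pi_Ag\|^2,\qquad \mathcal D_A(g)=\sum_{x\in A}\|c_x\delta_xg\|^2 .$$
The form $\mathcal V_A$ is increasing and subadditive in $A$. We use two standard facts.

**Finite speed.** Run two finite-range dynamics with the same clocks and coins. If their rules and initial states agree on $B(x,r)$, then they agree on $B(x,r/2)$ up to time $cr$, except with probability $Ce^{-cr}$.

**Legal paths.** Consider a constrained variance of the spins in a bounded set near $x$. Suppose each pair of configurations that it compares is joined by at most $C$ legal flips in $B(x,C)$. Then Cauchy–Schwarz bounds it by $C'\mathcal D_{B(x,C)}$.

Finite speed gives the lower bound in (Lin). From all ones, a central ball of radius $cn$ is still all ones at time $c'n$ with probability tending to $1$. So only upper bounds need proof.

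## 2. Poincaré inequalities

The first lemma is the constrained Poincaré inequality of Martinelli and C. Toninelli [MT], with a boundary term added.

**Lemma 1.** *Let $W$ and $\partial$ be disjoint finite sets of sites, with $W$ totally ordered. For $x\in W$, let $\tilde c_x$ be an indicator depending only on the spins in a set $\Delta_x\subset\partial\cup\{y\in W:y<x\}$. Suppose that each site lies in at most $m$ of the sets $\Delta_x$, and that $\pi(1-\tilde c_x)\le1/(4m+4)$. Then*
$$\mathcal V_W(g)\le4\sum_{x\in W}\|\tilde c_x\delta_xg\|^2+2\mathcal V_\partial(g).$$
*The same holds with disjoint blocks in place of sites.*

*Proof.* Order $\partial\cup W$ with $\partial$ first. The projections $\Pi_x=\delta_x\pi_{\{y<x\}}$ are mutually orthogonal. They sum to $1-\pi_{\partial\cup W}$, and those with $x\in\partial$ sum to $1-\pi_\partial$.

For $x\in W$ and $A=\{y<x\}\setminus\Delta_x$,
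$$\Pi_xg=\pi_{\{y<x\}}(\tilde c_x\delta_xg)+\pi_{\Delta_x}\big((1-\tilde c_x)\delta_x\pi_Ag\big).$$
The projection $\delta_x\pi_A$ annihilates $\pi_{\partial\cup W}$ and every $\Pi_y$ with $y\notin\Delta_x\cup\{x\}$. So Cauchy–Schwarz gives
$$\|\Pi_xg\|^2\le2\|\tilde c_x\delta_xg\|^2+\frac1{2m+2}\sum_{y\in\Delta_x\cup\{x\}}\|\Pi_yg\|^2.$$
Summing over $x\in W$ gives $\mathcal V_{\partial\cup W}\le\mathcal V_\partial+2\sum_x\|\tilde c_x\delta_xg\|^2+\frac12\mathcal V_{\partial\cup W}$, which implies the claim. ∎

Next we show that a model satisfying (Gap) dominates an oriented one. The link with bootstrap percolation used here goes back to [CMRT, H].

**Lemma 2.** *Assume (Gap). There are a unit vector $u$, a finite set $\Delta\subset\mathcal C\cap\mathbb Z^d\cap\{y:\langle y,u\rangle<0\}$, and indicators $\tilde c_x$ depending only on the spins in $x+\Delta$, with the following property. For $W\subset\Lambda$, put*
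$$\tilde{\mathcal D}_W(g)=\sum_{x\in W}\|\tilde c_x\delta_xg\|^2,\qquad \partial W=\big((W+\Delta)\cap\Lambda\big)\setminus W.$$
*Then*
$$\tilde{\mathcal D}_W\le C\mathcal D_{W^{+C}},\qquad \mathcal V_W\le4\tilde{\mathcal D}_W+2\mathcal V_{\partial W}.\tag{2.1}$$
*Moreover, $\Delta\cap E\ne\emptyset$ if $E\ne\{0\}$.*

*Proof.* Some rule $U_0$ lies in an open half-space $\{\langle\cdot,u\rangle<0\}$. Otherwise every $U\in\mathcal U$ would admit a closed walk with steps in $U$. The Minkowski sum of the ranges of these walks, filled with ones, would be frozen, contradicting (Gap). If $E\neq\{0\}$, perturb $u$ so that it is not orthogonal to $E$.

Call $y$ *emptiable inside $A$* if legal flips $1\to0$ in $A$ can make it vacant when all spins outside $A$ are treated as ones. Only spins in $y+\mathcal C$ matter for this.

The stationary KCM in a large box keeps spin $1$ at $y$ up to time $t$ with probability at most $e^{-\lambda qt}$. This holds because $\mathrm{Var}_\pi (g)\ge q\|g\|^2$ when $g$ vanishes on $\{\eta_y=0\}$. In the dynamics on $B(y,r)$ with ones outside, only emptiable sites ever become vacant. Comparing the two dynamics by finite speed gives
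$$\pi\big(y\text{ is not emptiable inside }B(y,r)\big)\le Ce^{-cr}.$$

Choose an integer $m\le Cr$ such that every sum of $m$ elements of $U_0$ satisfies $\langle y,u\rangle<-r$. For a sufficiently large $C_1$ independent of $r$, set
$$\Delta=\{y\in\mathcal C\cap\mathbb Z^d:\ \langle y,u\rangle<0,\ |y|\le C_1r\}.$$
Let $\tilde c_x$ indicate that $x$, with its spin set to $1$, is emptiable inside $x+(\Delta\cup\{0\})$.

Suppose every $m$-fold sum $y$ is emptiable inside $B(y,r)$. Then all these sums can be emptied inside $\Delta$. The rule $U_0$ next empties the $(m-1)$-fold sums, and so on down to $0$. Thus $\pi(1-\tilde c_x)\le Cr^de^{-cr}$, and the vacant boundary only lowers this probability.

Fix $r$ large. Lemma 1, with $W$ ordered by $\langle\cdot,u\rangle$, gives the second inequality in (2.1). The first follows from legal paths: empty the necessary sites of $x+\Delta$, flip $x$, and undo the emptying. The last assertion holds for large $r$ because $E$ is spanned by lattice vectors. ∎

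Write $\Delta^*$ for the set of finite sums of elements of $\Delta$, including $0$. The next proof uses a killed process, as in [C].

**Lemma 3.** *Assume (Gap), and let $b\ge1$ and $x\in\Lambda$. There is an event $G_x$, determined by the set $\Lambda\cap(x+\mathcal C)\cap B(x,Cb)$ and the spins there, such that $\pi(G_x^c)\le Ce^{-b/4}$ and*
$$\mathcal V_x(g)\le Cb\,\mathcal D_{B(x,Cb)}(g)+2\pi(g^21_{G_x^c}).$$

*Proof.* Let $\Gamma=(\Lambda\cap(x+\Delta^*))\setminus\{x\}$. For $A\subset\Gamma$, update the sites of $A$ with the constraints $\tilde c$, freeze all other spins, and kill the process at rate $\tilde c_x$. Its self-adjoint semigroup $Q^A_t$ has quadratic form
$$\mathcal E_A(\psi)=\tilde{\mathcal D}_A(\psi)+\|\tilde c_x\psi\|^2.$$
None of these constraints involves $\eta_x$.

If $\psi$ does not depend on $\eta_x$, apply (2.1) to $\psi\cdot(\eta_x-p)/\sqrt{pq}$ with $W=\Gamma\cup\{x\}$. Since $\partial W=\emptyset$, we get $\|\psi\|^2\le4\mathcal E_\Gamma(\psi)$. Hence $\pi(Q_b^\Gamma1)\le e^{-b/4}$.

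Take $A=\Gamma\cap B(x,Cb)$ and $Q=Q^A_b$. By finite speed, $\pi(Q1)\le Ce^{-b/4}$. So $G_x=\{Q1\le1/4\}$ has the required probability and locality, and it does not depend on $\eta_x$.

Now let $\psi=\delta_xg$. The spectral theorem gives $\|\psi-Q\psi\|^2\le b\,\mathcal E_A(\psi)$. On $G_x$, Cauchy–Schwarz gives $(Q\psi)^2\le\frac14Q(\psi^2)$. Therefore
$$\|1_{G_x}\psi\|^2\le2b\,\mathcal E_A(\psi)+\tfrac12\|\psi\|^2.$$
The projection $\delta_x$ commutes with the constraints involved and with $1_{G_x}$. Thus $\mathcal E_A(\psi)\le\tilde{\mathcal D}_{A\cup\{x\}}(g)$ and $\|1_{G_x^c}\psi\|\le\|1_{G_x^c}g\|$. Rearrange and use (2.1). ∎

## 3. Entropy on random sets

Under the hypotheses of any of our theorems, the chain on $\Lambda$ is irreducible, since every site can be emptied from the boundary.

Let $\mu=f\pi$ be a probability measure. Let $f_S=\pi_{\Lambda\setminus S}f$ be the density of its marginal on $S$, and let $N_x=\{x\}\cup(x+\mathcal N)$. Define
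$$\mathsf H(S)=\pi(f_S\log f_S),\qquad h_x(S)=\mathsf H(S\cup\{x\})-\mathsf H(S\setminus\{x\}),\qquad j_x(S)=\mathcal D_x\big(\sqrt{f_{S\cup N_x}}\big).$$
All three increase with $S$, by Jensen's inequality. The inequality $\mathrm{Var}\sqrt f\le\mathrm{Ent}f$, the two-point log-Sobolev inequality and the chain rule give
$$\mathcal V_x(\sqrt{f_S})\le h_x(S)\le C\mathcal V_x(\sqrt{f_S})\le C\quad(x\in S),\qquad \mathsf H(S)\le\sum_{x\in S}h_x(S).\tag{3.1}$$

Fix a $1$-Lipschitz function $\phi$. Let $\xi_x$ be independent mean-one exponential variables, with law $\mathbf P$ and expectation $\mathbf E$. For real $k$, put
$$T_k=\{x\in\Lambda:\phi(x)\le k\},\qquad S_k=\{x\in\Lambda:\phi(x)+\xi_x\le k\},$$
$$H(k)=\mathbf E\,\mathsf H(S_k),\qquad D(k)=\mathbf E\sum_{x\in S_k}j_x(S_k).$$
Both functions are bounded, Lipschitz and nondecreasing. Primes denote derivatives in $k$, which exist outside a finite set. Let
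$$\sigma_x=\partial_k\mathbf P(x\in S_k)=e^{\phi(x)-k}1_{\{\phi(x)<k\}}.$$
Differentiating the product measure (the Margulis–Russo formula) gives
$$H'=\sum_x\sigma_x\mathbf Eh_x(S_k),\qquad D'\ge\sum_x\sigma_x\mathbf Ej_x(S_k).\tag{3.2}$$
Always $H(k)\le\mathsf H(T_k)$. If $|T_k|\le e^b/2$, then $\mathbf P(T_k\subset S_{k+b})\ge1/2$, so
$$\mathsf H(T_k)\le2H(k+b),\qquad \mathcal D_{T_{k-r_0}}\big(\sqrt{f_{T_k}}\big)\le2D(k+b).\tag{3.3}$$

**Lemma 4.** *When $\mu$ evolves under the KCM,*
$$\partial_tH\le-4D+CD'+C\sqrt{H'D'}.$$

*Proof.* At positive times $f>0$. Fix $S$ and $x\in S$. Let $a_i$ and $\bar a_i$ denote $f_{S\cup N_x}$ and $f_S$ with the spin at $x$ set to $i$. By reversibility,
$$\partial_t\mathsf H(S)=\sum_{x\in S}I_x,\qquad I_x=-pq\,\pi\big(c_x(a_1-a_0)\log(\bar a_1/\bar a_0)\big).$$
If $N_x\subset S$, then $a_i=\bar a_i$ and $I_x\le-4j_x(S)$.

In general, let $i$ be an index minimising $\bar a_i$. It is a function of the spins in $S\setminus\{x\}$. Using $a_i-a_{1-i}\le2\sqrt{a_i}\,|\sqrt{a_1}-\sqrt{a_0}|$ and $\log y\le2(\sqrt y-1)$, we get
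$$-(a_1-a_0)\log\frac{\bar a_1}{\bar a_0}\le4\,|\sqrt{a_1}-\sqrt{a_0}|\,\sqrt{\frac{a_i}{\bar a_i}}\;|\sqrt{\bar a_1}-\sqrt{\bar a_0}|.$$
Given the spins in $S\setminus\{x\}$, the ratio $a_i/\bar a_i$ has $\pi$-mean $1$. Cauchy–Schwarz and (3.1) therefore give $I_x\le4\sqrt{j_x(S)h_x(S)}$.

Now average over $S=S_k$. For $y\in N_x\setminus\{x\}$, the Lipschitz property gives $\mathbf P(x\in S_k,\,y\notin S_k)\le C\sigma_x$. This event is independent of the pair $\big(j_x(S_k),h_x(S_k\setminus\{y\})\big)$. Since $h_x$ is increasing,
$$\partial_tH\le-4D+C\sum_x\sigma_x\mathbf Ej_x(S_k)+C\sum_x\sigma_x\sqrt{\mathbf Ej_x(S_k)\,\mathbf Eh_x(S_k)}.$$
Apply Cauchy–Schwarz and (3.2). ∎

For $z\in\mathbb R$ and $\ell\ge1$, define
$$[\psi]=\int_0^\infty\psi(z+r)\,e^{-r/\ell}\,\frac{dr}\ell,\qquad M=M_{z,\ell}=[H],\qquad F=F_{z,\ell}=[D].$$
Inside these brackets, $r$ stands for $k-z$. Integration by parts and a change of variables give
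$$M=H(z)+\ell[H'],\qquad \ell[D']\le F,\qquad [D(\cdot+a)]\le e^{a/\ell}F\quad(a\ge0).\tag{3.4}$$
So for $\ell$ larger than a constant, Lemma 4 yields
$$\dot M\le-3F+C[\sqrt{H'D'}]\le-2F+C\ell^{-2}M.\tag{3.5}$$

## 4. Proof of Theorem 2

We may assume $0\in X$. After replacing $w$ by a multiple, the translates $X+jw$ are disjoint.

Given $x$, apply Lemma 1 to the blocks $X_j=x+X-jw$, $j\ge0$, with $\partial=\emptyset$. The constraint for $X_j$ is that one of $X_{j+1},\dots,X_{j+m}$ is entirely vacant. It fails with probability at most $(1-q^{|X|})^m$, which is at most $1/(4m+4)$ for a large fixed $m$. By legal paths,
$$\mathcal V_x(g)\le C\mathcal D_{A_x}(g),$$
where $A_x$ is the $C$-neighbourhood of the ray $x-\mathbb R_+w$.

Take $\phi(x)=\langle x,w\rangle/|w|$, and put $A_x'=A_x^{+r_0}\cap\Lambda$. Since $\sum_{y\in A'_x}e^{\phi(y)-\phi(x)}\le C$, there is $C_1$ such that $\mathbf P(A_x'\subset S_{k+C_1})\ge1/2$ whenever $\phi(x)\le k$. This event is independent of the set $S_k\cup A_x'$. By (3.1), for such $x$,
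$$\mathbf Eh_x(S_k)\le C\,\mathbf E\sum_{y\in A_x}j_y(S_k\cup A_x')\le2C\,\mathbf E\sum_{y\in A_x\cap S_{k+C_1}}j_y(S_{k+C_1}).$$
For each $y$, the sites $x$ with $y\in A_x$ lie in a tube parallel to $w$, so their weights $\sigma_x$ sum to at most $C$. Hence $H'(k)\le CD(k+C_1)$.

Take $\Lambda=\Lambda_n$ and $z=\min_\Lambda\phi$. Then $H(z)=0$, and (3.4) gives $M\le C\ell F$. For a sufficiently large constant $\ell$, (3.5) now gives $\dot M\le-cM$.

Initially $M\le Cn^d$. By (3.3), $\mathsf H(\Lambda_n)\le2H(z+Cn)\le e^{C'n}M$. Thus $\mathsf H(\Lambda_n)\le e^{Cn-ct}$ at time $t$, from every initial state. Pinsker's inequality finishes the proof. ∎

## 5. Equilibrium persists for a diffusive time

From now on assume (Gap). For large $L$, put
$$b=\log^2L,\qquad s=b^{d+3},$$
and take the events $G_x$ of Lemma 3. We write $\epsilon_L$ for any quantity bounded by $e^{-cb}$. Note that $L^C\epsilon_L$ is again such a quantity. "W.o.p." (with overwhelming probability) means with probability $1-\epsilon_L$.

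**Good sites.** A site $x\in\Lambda$ is *$L$-good* in $\eta$, or simply *good*, if the KCM on $\Lambda\cap B(x,s^2)$ started from $\eta$ stays in $G_x$ throughout $[0,2s]$ with probability at least $1-e^{-b/10}$. Sites outside $\Lambda$ are good. A set is good if all its sites are.

From stationarity, that process visits $G_x^c$ by time $2s$ with probability at most $(1+Csb^d)\pi(G_x^c)$. Markov's inequality gives
$$\pi(x\text{ is not good})\le\epsilon_L.\tag{5.1}$$

Goodness of $x$ is determined by the set $\Lambda\cap(x+\mathcal C)\cap B(x,s^2)$ and the spins there. Call $\Lambda'\subset\Lambda$ *autonomous* if $(\Lambda'+\mathcal C)\cap\Lambda\subset\Lambda'$. The process restricted to an autonomous set is the KCM on that set. Goodness of its sites has the same meaning in both domains.

**Clean sites.** A site $x$ is *clean* for a law $\mu$ if $\mu(G_x^c)\le\epsilon_L$. By finite speed, a site that is surely good at time $0$ is clean at every time in $[0,2s]$.

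Put $g_k=\sqrt{f_{T_{k+3s}}}$, and suppose $|T_{k+3s}|\le L^C$. By (3.3) and Lemma 3, for every set $A\subset T_{k+s}$ of clean sites,
$$\mathcal D_{T_{k+2s}}(g_k)\le2D(k+4s),\qquad\sum_{y\in A}\mathcal V_y(g_k)\le Cb^{d+1}D(k+4s)+\epsilon_L.\tag{5.2}$$

**Lemma 5.** *Let $A$ lie in a ball of radius $L^5$, and let $s^3\le a\le L$. Suppose $A^{+a}$ is surely good at time $0$. Then at each time $t\in[s,(a/b)^2]$,*
$$\mathsf H(A^{+a/4})\le\epsilon_L.$$
*Consequently, for each $L'\in[L^{1/4},L^4]$, the set $A$ is $L'$-good at time $t$ w.o.p.*

*Proof.* Take $\phi=\mathrm{dist}(\cdot,A)$, $z=a/3$ and $\ell=a/b$. Since $H(k)\le C(L^5+k)^d$, we have $M\le L^C$, and the levels $k>2a/3$ contribute only $\epsilon_L$ to $M$.

For $t\le s$ and $k\le2a/3$, all sites of $T_k$ are clean. Then (3.1) and (5.2) give $H(k)\le Cb^{d+1}D(k+4s)+\epsilon_L$. Hence $M\le Cb^{d+1}F+\epsilon_L$, and (3.5) gives
$$\dot M\le-cb^{-d-1}M+\epsilon_L\qquad(t\le s).$$
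So $M(s)\le\epsilon_L$. For $s\le t\le\ell^2$, (3.5) gives $M(t)\le CM(s)$.

Finally, $\mathsf H(A^{+a/4})\le2H(z)\le2M$ by (3.3). The last assertion follows from Pinsker's inequality, the locality of goodness, and (5.1) at scale $L'$. ∎

## 6. Equilibrium advances faster than diffusively

Assume $\dim E\le2$, and put $R=L^{1/20}$. We aim to make one site good, and we translate it to the origin. We may replace $\Lambda$ by its autonomous subset $\Lambda\cap\mathcal C$. Then $\Lambda\setminus E$ is autonomous too.

Choose $\kappa\in(0,1]$ with $\langle w,u\rangle\le-\kappa|w|$ on $\Delta$, and hence on $\Delta^*$. Put
$$\theta=\kappa^2/100,\qquad\phi(x)=|x+Ru|.$$

We need one geometric fact. Suppose $w\in\Delta^*$, $\phi(x)\le(1+\theta)R$, and both $x$ and $x+w$ satisfy $\langle\cdot,u\rangle>-\theta R$. Then $|x|^2\le5\theta R^2$ and $\kappa|w|\le2\theta R$. So
$$\phi(x+w)^2-\phi(x)^2=2R\langle w,u\rangle+2\langle x,w\rangle+|w|^2\le-\kappa R|w|,$$
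and therefore
$$\phi(x+w)\le\phi(x)-\kappa|w|/3.\tag{6.1}$$

For $\alpha\ge0$, define a ball with a cap of dimension at most two removed:
$$\Sigma_\alpha=T_{(2+\alpha)R}\setminus\{y\in E:\langle y,u\rangle>(\alpha-\theta)R\}.$$
If $\alpha\le\theta/4$ and $\Sigma_{\alpha+\theta/4}$ is good at time $0$, then at each time $t\in[s,R^2/b^3]$,
$$\Sigma_\alpha\text{ is good w.o.p.},\qquad\mathsf H(T_{2R}\setminus E)\le\epsilon_L.\tag{6.2}$$
To see this, apply Lemma 5 twice with margin $\theta R/4$. Apply it once in $\Lambda$ to the part of $\Sigma_\alpha$ where $\langle y,u\rangle\le(\alpha-\theta)R$, and once in the domain $\Lambda\setminus E$ to $\Sigma_\alpha\setminus E$.

**Proposition 6.** *There is a constant $\zeta>0$ such that the following holds for large $L$. Put $t_i=2s(i+1)$ and $I=\lceil R^{2-\zeta/2}\rceil$. If $\Sigma_{\theta/4}$ is good at time $0$, then with probability at least $1/2$ the ball $B(0,\theta R/2)$ is good at one of the times $t_0,\dots,t_I$.*

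*Proof.* **Step 1: observing the front.** Let $a=s^3$ and $z_0=R/2$. Define
$$z_{i+1}=\begin{cases}z_i+3a&\text{if }T_{z_i+4a}\text{ is good at time }t_{i+1},\\ z_i-a&\text{otherwise.}\end{cases}$$
There is an *alarm* at $i$ if $T_{z_i+a}\cup\Sigma_0$ is not good at time $t_i$. Let $\nu$ be the first $i$ at which there is an alarm, or $z_i\ge(1+\theta/2)R$, or $i=I$.

We have $T_{z_0+a}\subset\Sigma_0$. For $i<\nu$, Lemma 5 shows that $T_{z_i}$ is good at time $t_{i+1}$ w.o.p. Together with (6.2), this shows that w.o.p. there is no alarm at $\nu$. Also $\phi\le(1+\theta/2)R$ on $B(0,\theta R/2)$. By Markov's inequality, it therefore suffices to prove
$$\mathbb E\nu\le CR^{2-\zeta}.\tag{6.3}$$

Let $\mathcal F_i$ be generated by the values $z_j$ and the alarm indicators for $j\le i$. During $[t_i,t_{i+1})$, compute $H,D,M,F$ from the conditional law of the configuration given $\mathcal F_i$. By the Markov property this law evolves under the KCM, so (3.5) applies.

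At an observation time the law splits into at most four conditional laws. An outcome of probability $\rho$ multiplies each marginal density by at most $1/\rho$. Hence, for all $k$,
$$\mathbb E\big(H_{t_{i+1}}(k)\mid\mathcal F_i\big)\le H_{t_{i+1}-}(k)+\log4.\tag{6.4}$$

**Step 2: estimates at a fixed time.** Fix $i<\nu$ and $t\in[t_i,t_{i+1})$, and write $z=z_i$. Let
$$Z=\{y\in\Lambda\cap E:\ \langle y,u\rangle>-\theta R,\ \phi(y)>z\}.$$
Since there was no alarm at $i$, all sites of $T_{2R}\setminus Z$ are clean. Let $\mathrm{tv}(k)$ be the total variation distance from $\pi$ of the marginal on $T_k$. We claim that for $z\le k\le(1+\theta)R$,
$$H(z)+\mathrm{tv}(k)^2\le Cb^{d+1}D(k+a)+\epsilon_L,\tag{6.5}$$
$$H'(k)\le C(k-z+a)D(k+a)+\epsilon_L.\tag{6.6}$$
It is essential that the constant in (6.6) carries no factor of $b$. All quadratic forms in this step are evaluated at $g_k$.

The bound on $H(z)$ follows from (3.1) and (5.2). For $W=Z\cap T_k$, (6.1) shows that $\partial W$ avoids $Z$, so its sites are clean. By (2.1) and subadditivity,
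$$\mathcal V_{T_k}\le C\mathcal D_{T_{k+s}}+3\sum_{y\in T_{k+s}\setminus Z}\mathcal V_y.$$
Also $\mathrm{tv}(k)^2\le1-(\pi\sqrt{f_{T_k}})^2\le\mathcal V_{T_k}$, by the Cauchy–Schwarz and Minkowski inequalities. Now (5.2) proves (6.5).

For (6.6), start from $H'(k)\le C\sum_{x\in T_k}\sigma_x\mathcal V_x$. The sites outside $Z$ are handled by (5.2), since $b^{d+1}\le a$. For $x\in Z\cap T_k$, set
$$W_0=Z\cap(x+\Delta^*),\qquad W_{j+1}=W_j\cup\partial W_j,\qquad m=\lceil b^{d+1}\rceil.$$
By (6.1), $W_0\subset T_k\cap B(x,C(k-z))$. The sets $\partial W_0,\dots,\partial W_{m-1}$ are disjoint. They lie in $T_{k+s}\setminus Z$, so their sites are clean. Average (2.1) over $W_0,\dots,W_{m-1}$, and then apply Lemma 3:
$$\mathcal V_x\le4\tilde{\mathcal D}_{W_m}+\frac2m\sum_{y\in W_m\setminus W_0}\mathcal V_y\le C\mathcal D_{W_m^{+Cb}}+\epsilon_L.$$
The sites of $W_m^{+Cb}$ lie in $T_{k+2s}\cap B(x,\varrho)$, where $\varrho=C(k-z)+a$. By (5.2), it remains to show that for every $y$,
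$$\sum_{x\in Z\cap T_k\cap B(y,\varrho)}\sigma_x\le C\varrho.$$
This is trivial if $E=\{0\}$. Otherwise fix $w\in\Delta\cap E$. On each coset of $\mathbb Zw$, (6.1) shows that the values of $\phi$ at the sites of $Z\cap T_k$ are $c$-separated. So each coset contributes at most $C$. Since $\dim E\le2$, at most $C\varrho$ cosets in $E\cap\mathbb Z^d$ meet the ball. This proves (6.6).

**Step 3: the cost of an observation.** For $\ell\in[R^{1/4},R^{1/2}]$, put
$$A_\ell=b\ell/a,\qquad\Psi_i(\ell)=e^{-z_i/\ell}\big(A_\ell+M_{z_i,\ell}(t_i)\big).$$
Continue with $i<\nu$, $z=z_i$, $M=M_{z,\ell}$ and $F=F_{z,\ell}$. Note that
$$e^{-z/\ell}M_{z,\ell}=\int_z^\infty e^{-k/\ell}H(k)\,\frac{dk}\ell.$$
We have $z_{i+1}\ge z-a$, and $H_{t_{i+1}-}(z)\le\epsilon_L$ by Lemma 5. So (6.4) gives
$$e^{z/\ell}\,\mathbb E(\Psi_{i+1}\mid\mathcal F_i)\le A_\ell+M(t_{i+1}-)+J,\tag{6.7}$$
where
$$J=2+A_\ell\,\mathbb E\big(e^{(z-z_{i+1})/\ell}-1\mid\mathcal F_i\big).$$

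We spread $J$ over the time interval as a rate $\gamma(t)$. There are two cases, and $\mathcal F_i$ determines which holds.

*Case A: $D(z+7a)\ge8b/s$ throughout $[t_i,t_i+s]$.* Then $F\ge4b/s$ on that interval. Also $J\le2+2b\le4b-1$. Set
$$\gamma(t)=\frac{4b}s1_{\{t\le t_i+s\}}-\frac1{2s}.$$

*Case B: $D(z+7a)<8b/s$ at some $t\in[t_i,t_i+s]$.* At that time, (6.5) gives $\mathrm{tv}(z+6a)^2\le C/b$. By (5.1), $T_{z+5a}$ is then good with conditional probability $1-o(1)$. Since $t_{i+1}-t\in[s,2s]$, Lemma 5 shows that $z_{i+1}=z+3a$ with conditional probability at least $1/2$. Thus $J\le2-b/2\le-1$. Set $\gamma(t)=-1/(2s)$.

In both cases, $\gamma\le F-1/(2s)$ and $\int_{t_i}^{t_{i+1}}\gamma\ge J$. Put
$$Y(t)=A_\ell+M(t)+\int_{t_i}^t\gamma.$$
Then $M<Y\le M+2A_\ell$. By (6.7) and Jensen's inequality,
$$\mathbb E(\log\Psi_{i+1}\mid\mathcal F_i)-\log\Psi_i\le\int_{t_i}^{t_{i+1}}\frac{\dot Y}Y\,dt.\tag{6.8}$$

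**Step 4: either $Y$ decays or $F$ grows with the scale.** Define
$$\hat F=F+\frac1{2s},\qquad\beta=\ell\,\partial_\ell\log\hat F=\frac{[rD']}{\hat F}\ge0.$$
By (3.5) and the bound on $\gamma$,
$$\dot Y\le-\hat F+C[\sqrt{H'D'}],\qquad\dot Y\le C\ell^{-2}Y.\tag{6.9}$$

We now average (6.6). The levels $k>(1+\theta)R$ contribute only $\epsilon_L$, because there $k-z\ge\theta R/2$, while $H'(k)\le C(1+k)^d$ and $\ell\le R^{1/2}$. Integration by parts gives $[rD]=\ell F+\ell[rD']$. With (3.4), we obtain
$$\Big[\frac{H'}{r+a}\Big]\le C\hat F,\qquad[(r+a)D']\le\Big(\beta+\frac a\ell\Big)\hat F,\qquad[H']\le C\ell(1+\beta)\hat F.$$

The first two bounds and Cauchy–Schwarz give
$$[\sqrt{H'D'}]\le C\hat F\sqrt{\beta+a/\ell}.$$
The third bound, together with (6.5) and $A_\ell\le\ell^2/(2s)$, gives
$$Y\le H(z)+\ell[H']+2A_\ell\le C\ell^2(1+\beta)\hat F.$$
So there is a constant $\beta_0>0$ such that, for large $L$, the condition $\beta\le\beta_0$ implies $\dot Y\le-\hat F/2\le-c\ell^{-2}Y$. When $\beta>\beta_0$, use the second bound in (6.9). In all cases,
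$$\ell^2\,\dot Y/Y\le-c+C\beta.\tag{6.10}$$

**Step 5: averaging over scales.** Let $M^*$ and $F^*$ correspond to $z^*=3R/2$ and $\ell^*=R/b$. We first bound the total dissipation.

By (6.2), (3.1) and $\dim E\le2$, the unconditioned law at time $t_0$ satisfies $\mathsf H(T_{2R})\le CR^2$. The levels above $2R$ contribute $\epsilon_L$ to $M^*$. Each observation, including the first, adds at most $\log4$ to $\mathbb EM^*$. Between observations, $\dot M^*\le-2F^*+CM^*/(\ell^*)^2$. Since $t_I\le(\ell^*)^2$, Gronwall's inequality gives
$$\mathbb E\int_{t_0}^{t_I}F^*\,dt\le C(R^2+I)\le CR^2.\tag{6.11}$$

The quantity $F_{z,\ell}$ increases in both $z$ and $\ell$. So for $i<\nu$, the definition of $\beta$ gives
$$\int_{R^{1/4}}^{R^{1/2}}\beta\,\frac{d\ell}\ell\le\log(1+2sF^*)\le\zeta\log R+2sR^{-\zeta}F^*.$$

Put $\Theta_i=\int_{R^{1/4}}^{R^{1/2}}\ell\log\Psi_i(\ell)\,d\ell$. Choose $\zeta\in(0,1/2)$ small in terms of the constants in (6.10). Multiplying (6.8) by $\ell$, integrating over $\ell$, and using (6.10), we get for $i<\nu$
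$$\mathbb E(\Theta_{i+1}-\Theta_i\mid\mathcal F_i)\le-cs\log R+CsR^{-\zeta}\int_{t_i}^{t_{i+1}}F^*\,dt.$$
We have $\Theta_0\le CR\log R$. Since $z_\nu\le2R$ and $A_\ell\ge1$, we also have $\Theta_\nu\ge-2R^{3/2}$. Summing over $i<\nu$ and using (6.11),
$$cs\log R\cdot\mathbb E\nu\le CR^{3/2}+CsR^{2-\zeta}.$$
This proves (6.3). ∎

**Corollary 7.** *For large $L$, there are a unit vector $\mathbf e$ and a time $\tau_0\le R^2$ such that the following holds for all $\Lambda$ and $x$. If every $y\in B(x,4R)$ with $\langle y-x,\mathbf e\rangle\le-1/R$ is good at time $0$, then $x$ is good at time $\tau_0$ w.o.p.*

*Proof.* Take $x=0$ and $\Lambda\subset\mathcal C$ as above. The cone $\mathcal C$ is rational and polyhedral. So there is $v\in\mathbb Z^d$ with $\langle\cdot,v\rangle=0$ on $E$ and $\langle\cdot,v\rangle<0$ on $\mathcal C\setminus E$. We take $v=0$ if $\mathcal C=E$.

Every $y\in\Sigma_{\theta/2}$ satisfies $|y|\le4R$ and $\langle y,u+5Rv\rangle\le-\theta R/2$. Let $\mathbf e$ be the direction of $u+5Rv$. The hypothesis then implies that $\Sigma_{\theta/2}$ is good.

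By (6.2), w.o.p. $\Sigma_{\theta/4}$ is good at all the times $jt_I$ with $1\le j\le\lceil b\rceil$. Apply Proposition 6 from each of these times. Except with probability $2^{-b}+\epsilon_L$, the ball $B(0,\theta R/2)$ is good at some multiple of $2s$ not exceeding $(\lceil b\rceil+1)t_I$. Apply Lemma 5 from the first such time. It shows that w.o.p. the origin is good at time $\tau_0=(\lceil b\rceil+2)t_I\le R^2/b^3$. ∎

## 7. Proof of Theorem 1

For a unit vector $\mathbf e$ and $K\ge1$, let $\mathsf P(L,K)$ be the following statement.

> There is $\tau\le KL$ such that for all $\Lambda$ and $x$: if every $y\in B(x,KL)$ with $\langle y-x,\mathbf e\rangle\le-L$ is $L$-good at time $0$, then $x$ is $L$-good at time $\tau$ with probability at least $1-L^{-10d}$.

By translation it suffices to check this at $x=0$. Write
$$\Omega(r,\varrho)=\{y:\langle y,\mathbf e\rangle\le r,\ |y|\le\varrho\}.$$

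**The initial scale.** Take $L=L_0$ large, and fix the vector $\mathbf e$ of Corollary 7 from now on. If $\varrho\le L^2$ and $\Omega(r,\varrho)$ is good, then w.o.p. $\Omega(r+1/R,\varrho-4R)$ is good a time $\tau_0$ later. Iterating $\lceil LR\rceil$ times proves $\mathsf P(L_0,K_0)$ with $K_0=2R^3\le L_0^{1/4}/2$.

**Lemma 8.** *Let $L$ be large, $1\le K\le L^{1/4}$ and $L^2\le L'\le L^4$. Then $\mathsf P(L,K)$ implies $\mathsf P(L',K(1+2L^{-1/4}))$. The required size of $L$ does not depend on $\mathbf e$.*

*Proof.* Let $a=L^{2/3}$, and let $b',s'$ be the parameters of scale $L'$. A *round* lasts for time $s'+\tau+s\le KL+2a\le(a/b')^2$. Suppose $\Omega(r,\varrho)$ is $L'$-good at the start of a round, with $\varrho\le L^5$. We claim that at its end:

1. $\Omega(r-a,\varrho-a)$ is $L'$-good w.o.p.;
2. $\Omega(r+L-2a,\varrho-KL-2a)$ is $L'$-good with probability at least $1-1/L$.

The first claim is Lemma 5 at scale $L'$. For the second, the same lemma makes $\Omega(r-a,\varrho-a)$ $L$-good at time $s'$, w.o.p. By $\mathsf P(L,K)$ and a union bound, $\Omega(r+L-a,\varrho-KL-a)$ is then $L$-good at time $s'+\tau$, except with probability $CL^{-5d}$. Lemma 5 at scale $L$ completes the claim.

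Run $m=\lceil(1+L^{-1/4})L'/L\rceil$ rounds, starting from $r=-L'$ and $\varrho=m(KL+2a)$. In each round decrease $\varrho$ by $KL+2a$. If the event in (2) occurs, increase $r$ by $L-2a$. Otherwise call the round a *failure* and decrease $r$ by $a$.

By (1), w.o.p. the current set $\Omega(r,\varrho)$ is $L'$-good after every round. While this remains true, each round fails with conditional probability at most $1/L$. The probability of $j=\lceil mL^{-1/3}\rceil$ such failures is at most
$$\binom mjL^{-j}\le e^{-L^{2/3}}.$$
With fewer failures, the final value of $r$ is at least $-L'+mL(1-3L^{-1/3})\ge0$, so the origin is $L'$-good.

The total error is less than $(L')^{-10d}$. The total time and the initial radius are both at most $m(KL+2a)\le K(1+2L^{-1/4})L'$. ∎

Apply Lemma 8 along $L_j=L_0^{2^j}$, with a last step to an arbitrary scale in $[L_j^2,L_j^4]$. For large $L_0$ we have $\prod_j(1+2L_j^{-1/4})\le2$. So $\mathsf P(L,2K_0)$ holds for every $L\ge L_0^2$.

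Finally, take $\Lambda=\Lambda_n$ and $L=\sqrt d\,n$. For $x\in\Lambda_n$, the hypothesis of $\mathsf P(L,2K_0)$ concerns only sites outside $\Lambda_n$, which are good. So from any initial state, all of $\Lambda_n$ is good at a deterministic time $\tau\le2K_0L$, except with probability $n^{-9d}$. By Lemma 5 and Pinsker's inequality, the distance to $\pi$ at time $\tau+s\le Cn$ is at most $n^{-9d}+\epsilon_L$. This proves Theorem 1. ∎

## 8. Proof of Theorem 3

FA-1f satisfies (Gap) for every $q$ [CMRT], so Section 5 applies. Goodness is local, so it makes sense on $\mathbb Z^d$. We prove the estimates in an arbitrarily large finite box, and they pass to $\mathbb Z^d$ by finite speed.

**A good ball grows.** Suppose $B(0,L)$ is $L$-good at time $0$. Take $\phi(x)=|x|$, $z=L-L^{2/3}$ and $\ell=L^{3/4}$. By Lemma 5, the sites of $T_z$ are clean at all times $t\le2L$. Moreover, the law on $T_z$ is within $\epsilon_L$ of $\pi$ for $t\in[s,2L]$.

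Let $z\le k\le2L$ and $x\in T_k\setminus T_z$. Choose a nearest-neighbour path from $x$ to $0$ along which $\phi$ decreases and which stays within distance $C$ of the segment $[0,x]$. Let $W$ be its part outside $T_z$. Let $\partial$ consist of its next $m$ sites, where $m$ is fixed with $p^m\le1/(4m+4)$.

Apply Lemma 1 with the constraint that one of the next $m$ sites of the path is vacant. By legal paths,
$$\mathcal V_x\le C\mathcal D_{W^{+C}}+2\sum_{y\in\partial}\mathcal V_y.$$
A given site appears on the right for at most $C(k-z+1)$ choices of $x$, because $x$ must lie within distance $C$ of the ray from $0$ through that site. So (3.1) and (5.2) give
$$H(k)\le Cb^{d+1}(k-z+1)D(k+4s)+\epsilon_L.$$

The levels above $z+b\ell$ contribute $\epsilon_L$ to $M$. Hence $M\le Cb^{d+2}\ell F+\epsilon_L$, and (3.5) gives
$$\dot M\le-\frac{cM}{b^{d+2}\ell}+\epsilon_L.$$
At time $L$ we therefore have $\mathsf H(T_{z+2\ell})\le2H(z+3\ell)\le CM\le\epsilon_L$. By (5.1), w.o.p. the ball $B(0,L^+)$ is then $L^+$-good, where $L^+=L+L^{3/4}$.

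Iterate with $L_{j+1}=L_j^+$. The sum of the errors tends to $0$ as $L_0\to\infty$. The windows $[s,2L_j]$ following the successive starting times overlap, so they cover all large times. Thus, for every local function $\psi$ and every $\eta$ containing an $L_0$-good ball of radius $L_0$ centred at any site,
$$\limsup_{t\to\infty}\big|\mathbb E_\eta\psi(\eta(t))-\pi(\psi)\big|\le o(1)\,\|\psi\|_\infty,\tag{8.1}$$
where $o(1)\to0$ as $L_0\to\infty$, uniformly in $\eta$ and $\psi$.

**A good ball appears.** If a vacancy is present initially, then almost surely one is present at all times. Given a vacancy at $y$, a prescribed finite sequence of rings and coins empties a box around $y$. A further sequence, filling sites in increasing order of the first coordinate, creates any prescribed pattern in its interior. By (5.1), some pattern makes $B(y,L_0)$ good.

So each unit of time produces a good ball with conditional probability bounded below in terms of $L_0$ and $q$. Such a ball therefore appears at an almost surely finite integer time. The Markov property and dominated convergence extend (8.1) to every $\eta$ with a vacancy. Let $L_0\to\infty$. ∎
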